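\documentclass[11pt,fleqn]{amsart}
\usepackage[english]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Q}{\mathfrak{Q}_{\rm rad}^\delta}
\newcommand{\urad}{u_{\rm rad}^\delta}
\newcommand{\uiso}{u_{\rm rad}^0}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stability range of the anisotropic radial vortex]{On the stability range of the radial solution to an anisotropic Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the radial vortex $f(r)e^{i\theta}$ of the equation
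\begin{align*}
-\Delta u-\delta(\partial_x+i\partial_y)^2\bar u=(1-|u|^2)u\qquad\text{in }\R^2
\end{align*}
is nondegenerately stable for all $\delta\in(-1,0]$ and unstable for all $\delta\in(0,1)$. This simplifies and corrects a theorem of Lamy and Z\'u\~niga. That theorem also asserts instability for $\delta$ near $-1$, and we show that this assertion is false. The proof rests on one identity: the anisotropic second variation is a positive multiple of the isotropic one, minus $2\delta$ times the squared $L^2$ norm of the curl. The isotropic case is proved in full, and no mode-by-mode analysis is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $-1<\delta<1$ and $\partial_\eta=\partial_x+i\partial_y$. This note concerns maps $u\colon\R^2\to\C\simeq\R^2$ which are critical for
\begin{align*}
\mathfrak E[u]=\int_{\R^2}\Big[\frac12|\nabla u|^2+\frac\delta2\re\{(\partial_\eta\bar u)^2\}+\frac14(1-|u|^2)^2\Big]\,dx,
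\end{align*}
a model for defects in liquid crystals with unequal splay and bend constants \cite{CP,CVDK}. The radial vortex is the critical point
\begin{align*}
\urad(re^{i\theta})=f(r)e^{i\theta},\qquad f(r)=f_0\big(r/\sqrt{1+\delta}\big),
\end{align*}
where $f_0$ is the unique positive solution of
\begin{align}\label{eq:f0}
f_0''+\frac{f_0'}{r}-\frac{f_0}{r^2}=(f_0^2-1)f_0,\qquad f_0(0)=0,\quad f_0(+\infty)=1.
\end{align}
From Ginzburg-Landau theory we use only the existence of this profile and the following standard properties (see \cite{CEQ,HH,PR} and \cite[Lemma~A.1]{GPS}): the map $\uiso$ is smooth on $\R^2$, and
\begin{align}\label{eq:profile}
f_0'>0\ \text{ on }[0,\infty),\qquad 1-f_0=O(r^{-2})\ \text{ and }\ f_0'=O(r^{-3})\ \text{ as }r\to\infty.
\end{align}

With the notation $u\cdot v=\re(u\bar v)$, linear stability of $\urad$ is decided by the sign of the second variation
\begin{align*}
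\Q[v]=\int_{\R^2}\Big[|\nabla v|^2+\delta\re\{(\partial_\eta\bar v)^2\}-(1-f^2)|v|^2+2f^2(e^{i\theta}\cdot v)^2\Big]\,dx.
\end{align*}
By \eqref{eq:profile}, this form is continuous on the Hilbert space
\begin{align*}
\cH=\Big\{v\in H^1_{loc}(\R^2;\C)\colon \|v\|_{\cH}^2:=\int_{\R^2}\Big[|\nabla v|^2+\frac{|v|^2}{1+r^2}+(e^{i\theta}\cdot v)^2\Big]\,dx<\infty\Big\}.
\end{align*}
By \eqref{eq:f0} and \eqref{eq:profile}, this space contains the translation modes
\begin{align}\label{eq:transl}
\partial_x\urad=e^{i\theta}\Big(f'\cos\theta-i\frac fr\sin\theta\Big),\qquad
\partial_y\urad=e^{i\theta}\Big(f'\sin\theta+i\frac fr\cos\theta\Big).
\end{align}
We write $K_0$ for their real linear span.

Stability for $\delta=0$ goes back to Mironescu \cite{M} and Lieb and Loss \cite{LL}; see del Pino, Felmer and Kowalczyk \cite{DFK} for nondegeneracy in the whole plane. The case $\delta\ne0$ was taken up by Lamy and Z\'u\~niga. Their main result \cite[Theorem~1.3]{LZ} states that, for some $\delta_1\in(-1,0)$, the vortex is nondegenerately stable when $\delta\in(\delta_1,0]$ and unstable when $\delta\in(-1,\delta_1)\cup(0,1)$. They also obtain the explicit stability range $[-1/\sqrt5,0]$.

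\emph{That theorem cannot be proved as stated, because there is no instability for negative $\delta$.} It becomes true with $\delta_1=-1$, and this is what we prove.

\begin{theorem}\label{t:main}
The stability of $\urad$ depends only on the sign of $\delta$:
\begin{itemize}
\item if $\delta\in(-1,0]$, then $\Q$ vanishes on $K_0$ and
\begin{align*}
\Q[v]>0\qquad\text{for all }v\in\cH\setminus K_0;
\end{align*}
\item if $\delta\in(0,1)$, then
\begin{align*}
\Q[v]<0\qquad\text{for some }v\in C_c^\infty(\R^2\setminus\{0\};\C).
\end{align*}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{t:main} contains the stability statement of \cite{LZ}, on a larger interval, and the instability statement for $\delta>0$. It disproves the remaining statement. The step of \cite{LZ} that fails is identified in Appendix~\ref{a:high}. We are not aware of an earlier correction.
\end{remark}

\begin{remark}
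The energy space in \cite{LZ} is defined with the weight $r^{-2}$ instead of $(1+r^2)^{-1}$. We enlarge it so that it contains the translation modes, which do not vanish at the origin. The smaller space lies between $C_c^\infty(\R^2\setminus\{0\};\C)$ and $\cH$, so both inequalities of Theorem~\ref{t:main} hold there too.
\end{remark}

The proof compares the anisotropic form directly with the isotropic one. After rescaling, they are related by
\begin{align*}
\cQ^\delta[v]=(1+\delta)\,\cQ^0[v]-2\delta\int_{\R^2}(\nabla\times v)^2\,dx.
\end{align*}
For $\delta\le0$ both terms are nonnegative. For $\delta>0$, truncations of $i\uiso$ keep the first term bounded and send the second to $-\infty$. This replaces the Fourier splitting of the anisotropic term in \cite{LZ}, the separate estimates for the modes $n=0$, $n=1$ and $n\ge2$, and the final argument on the threshold.

The ingredients have precedents. Using a null Lagrangian to compare an anisotropic energy with the Dirichlet energy is a classical device in liquid crystal theory. See \cite{CP} for the present energy, \cite[\S1]{CL} for $\mathbb S^1$-valued maps, and \cite{BL} for a recent use with the three-dimensional hedgehog. The null Lagrangian is recalled in \cite[Remark~1.1]{LZ}, and the restriction of the above identity to the mode $n=1$ appears in \cite[\S3.3]{LZ}. Truncations of $i\uiso$ are also the unstable directions of \cite[\S3.2]{LZ}. The nondegeneracy of $\cQ^0$ is known, and we reprove it to keep the argument self-contained. For this we borrow the Hardy-type substitutions with weights $f_0$, $f_0'$, $f_0/r$ from \cite{M,DFK} and \cite[Appendix~A]{LZ}. In place of the Fourier expansion used there, we subtract the mean on each circle and apply Wirtinger's inequality.

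\medskip

Section~\ref{s:split} establishes the identity and Section~\ref{s:iso} treats $\cQ^0$. Theorem~\ref{t:main} is deduced in Section~\ref{s:proof}. Appendix~\ref{a:high}, which is not needed for the proof, revisits the higher modes of \cite{LZ}.

\section{Splitting off the curl}\label{s:split}

The dilation $v\mapsto v(\cdot/\sqrt{1+\delta})$ is an isomorphism of $\cH$. It preserves $\cD:=C_c^\infty(\R^2\setminus\{0\};\C)$ and maps
\begin{align*}
K:=\operatorname{span}\{\partial_x\uiso,\partial_y\uiso\}
\end{align*}
onto $K_0$. It therefore suffices to prove Theorem~\ref{t:main} with $K$ in place of $K_0$, for the form
\begin{align*}
\cQ^\delta[v]&:=\Q\big[v(\cdot/\sqrt{1+\delta})\big]\\
&=\int_{\R^2}\Big[|\nabla v|^2+\delta\re\{(\partial_\eta\bar v)^2\}
+(1+\delta)\big(2f_0^2(e^{i\theta}\cdot v)^2-(1-f_0^2)|v|^2\big)\Big]\,dx.
\end{align*}
Throughout, $\chi\colon[0,\infty)\to[0,1]$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

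\begin{remark}\label{r:dense}
The space $\cD$ is dense in $\cH$. Indeed, for $R\ge1$ we have $|\nabla[\chi(r/R)]|^2\le C(1+r^2)^{-1}\mathbf 1_{r\ge R}$, so $\chi(r/R)v\to v$ in $\cH$ as $R\to\infty$. On maps supported in a fixed disc $B$ centered at $0$, the norm of $\cH$ is equivalent to the $H^1$ norm. Finally, $C_c^\infty(B\setminus\{0\})$ is dense in $H^1_0(B)$, since a point has zero capacity in the plane.
\end{remark}

\begin{lemma}\label{l:split}
For $v=v_1+iv_2\in\cH$, with $\nabla\times v=\partial_xv_2-\partial_yv_1$, we have
\begin{align}\label{eq:split}
\cQ^\delta[v]=(1+\delta)\,\cQ^0[v]-2\delta\int_{\R^2}(\nabla\times v)^2\,dx.
\end{align}
\end{lemma}

\begin{proof}
We have $\partial_\eta\bar v=\nabla\cdot v-i\,\nabla\times v$ and $(\nabla\cdot v)^2+(\nabla\times v)^2=|\nabla v|^2+2\det\nabla v$. Hence
\begin{align*}
\re\{(\partial_\eta\bar v)^2\}=(\nabla\cdot v)^2-(\nabla\times v)^2=|\nabla v|^2-2(\nabla\times v)^2+2\det\nabla v.
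\end{align*}
For $v\in\cD$, the determinant $\det\nabla v=\partial_x(v_1\partial_yv_2)-\partial_y(v_1\partial_xv_2)$ integrates to zero, which gives \eqref{eq:split}. Both sides of \eqref{eq:split} are continuous on $\cH$, so the general case follows from Remark~\ref{r:dense}.
\end{proof}

\section{Study of the isotropic form $\cQ^0$}\label{s:iso}

We write $\cQ^0$ as a sum of squares plus an angular term, and then read off its kernel.

\subsection{Positivity of the angular term}

For $t>0$ and $a,b\in H^1(\mathbb S^1;\R)$, set
\begin{align*}
J_t[a,b]=\int_0^{2\pi}\Big[a_\theta^2+b_\theta^2-a^2-b^2-4a_\theta b+\frac2t\,a^2+2t\,b^2\Big]\,d\theta,
\end{align*}
where $a_\theta=\partial_\theta a$, and let $\|\cdot\|$ be the norm of $L^2(0,2\pi)$. Wirtinger's inequality states that $\|a_\theta\|\ge\|a\|$ if $a$ has zero mean, with equality only for $a\in\operatorname{span}\{\cos\theta,\sin\theta\}$.

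\begin{lemma}\label{l:circle}
If $a$ and $b$ have zero mean, then $J_t[a,b]\ge0$. Equality implies that $a\in\operatorname{span}\{\cos\theta,\sin\theta\}$ and $a_\theta=tb$.
\end{lemma}

\begin{proof}
Let $A=\|a\|$ and $B=\|b\|$. If $AB=0$, Wirtinger's inequality gives $J_t[a,b]\ge 2A^2/t+2tB^2$, and both claims follow. Otherwise let
\begin{align*}
m=\min\big(\|a_\theta\|/A,\ \|b_\theta\|/B\big)\ge1.
\end{align*}
Applying the Cauchy-Schwarz inequality to each side of $\int a_\theta b=-\int ab_\theta$, we obtain the last of the three bounds
\begin{align}\label{eq:three}
\|a_\theta\|\ge mA,\qquad\|b_\theta\|\ge mB,\qquad\int_0^{2\pi}a_\theta b\,d\theta\le mAB.
\end{align}
Consequently,
\begin{align*}
J_t[a,b]&\ge(m^2-1)(A^2+B^2)-4mAB+\frac2tA^2+2tB^2\\
&=(m^2-1)(A-B)^2+2(m-1)^2AB+\frac2t(A-tB)^2\ \ge\ 0.
\end{align*}
If $J_t[a,b]=0$, then $m=1$, $A=tB$, and the bounds \eqref{eq:three} are equalities. Thus $a$ is extremal in Wirtinger's inequality, and $\|a_\theta-tb\|^2=(A-tB)^2=0$.
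\end{proof}

\subsection{A Hardy-type decomposition}

Define on $(0,\infty)$ the positive functions
\begin{align*}
p=f_0',\qquad q=f_0/r,\qquad t=p/q.
\end{align*}
Every $v\in\cH$ can be written uniquely as
\begin{align*}
v=e^{i\theta}w,\qquad w=c(r)+a(r,\theta)+ib(r,\theta),
\end{align*}
where $c(r)\in\C$ is the mean of $w(r,\cdot)$, and $a,b$ are real with zero mean in $\theta$.

\begin{lemma}\label{l:hardy}
For $v\in\cD$ we have
\begin{align}\label{eq:sos}
\cQ^0[v]&=\int_{\R^2}\Big[f_0^2\Big|\Big(\frac c{f_0}\Big)'\Big|^2+2f_0^2(\re c)^2
+p^2\Big(\partial_r\frac ap\Big)^2+q^2\Big(\partial_r\frac bq\Big)^2\Big]\,dx\\
&\quad+\int_0^\infty J_{t(r)}\big[a(r,\cdot),b(r,\cdot)\big]\,\frac{dr}r.\nonumber
\end{align}
\end{lemma}

\begin{proof}
In polar coordinates,
\begin{align*}
\cQ^0[v]=\int_{\R^2}\Big[|w_r|^2+\frac{|w_\theta+iw|^2}{r^2}+(f_0^2-1)|w|^2+2f_0^2(\re w)^2\Big]\,dx.
\end{align*}
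The coefficients are radial, so the cross terms between $c$ and $a+ib$ integrate to zero on each circle. Using also $\int ab_\theta\,d\theta=-\int a_\theta b\,d\theta$, we get
\begin{align}\label{eq:polar}
\cQ^0[v]&=\int_{\R^2}\Big[|c'|^2+\Big(\frac1{r^2}+f_0^2-1\Big)|c|^2+2f_0^2(\re c)^2\Big]\,dx\\
&\quad+\int_{\R^2}\Big[a_r^2+(3f_0^2-1)a^2+b_r^2+(f_0^2-1)b^2\Big]\,dx\nonumber\\
&\quad+\int_{\R^2}\frac{a_\theta^2+b_\theta^2+a^2+b^2-4a_\theta b}{r^2}\,dx.\nonumber
\end{align}
Let $g>0$ be smooth on $(0,\infty)$ and write $\Delta g=g''+g'/r$. For $\varphi\in C_c^\infty((0,\infty);\C)$,
\begin{align}\label{eq:hardy}
\int_0^\infty|\varphi'|^2\,r\,dr=\int_0^\infty\Big[g^2\Big|\Big(\frac\varphi g\Big)'\Big|^2-\frac{\Delta g}g|\varphi|^2\Big]\,r\,dr,
\end{align}
because the two integrands differ by $(rg'|\varphi|^2/g)'$. Equation \eqref{eq:f0}, its derivative, and the substitution $f_0=rq$ in \eqref{eq:f0} give respectively
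\begin{align*}
\frac{\Delta f_0}{f_0}&=\frac1{r^2}+f_0^2-1,\\
\frac{\Delta p}p&=3f_0^2-1+\frac2{r^2}\Big(1-\frac1t\Big),\qquad
\frac{\Delta q}q=f_0^2-1+\frac2{r^2}(1-t).
\end{align*}
Apply \eqref{eq:hardy} on each ray with $(\varphi,g)=(c,f_0)$, $(a,p)$ and $(b,q)$. The first two lines of \eqref{eq:polar} become the first line of \eqref{eq:sos} plus
\begin{align*}
\int_{\R^2}\frac{(2/t-2)\,a^2+(2t-2)\,b^2}{r^2}\,dx.
\end{align*}
This term and the third line of \eqref{eq:polar} add up to the second line of \eqref{eq:sos}.
\end{proof}

\subsection{Nondegeneracy of $\cQ^0$}

\begin{lemma}\label{l:iso}
For $v\in\cH$ we have $\cQ^0[v]\ge0$, with equality if and only if $v\in K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:circle}, both integrands in \eqref{eq:sos} are nonnegative. So, for $v\in\cD$ and $R>1$, the number $\cQ^0[v]$ is at least the right-hand side of \eqref{eq:sos} restricted to $1/R<r<R$. The restricted expression is continuous for the $H^1$ norm on that annulus, so this inequality extends to $v\in\cH$ by Remark~\ref{r:dense}. Letting $R\to\infty$, we find that \eqref{eq:sos} holds on $\cH$ with $\ge$ in place of $=$. In particular $\cQ^0\ge0$.

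If $\cQ^0[v]=0$, the four squares vanish, that is,
\begin{align*}
c=i\lambda f_0\quad(\lambda\in\R),\qquad a=p(r)\zeta(\theta),\qquad b=q(r)\xi(\theta).
\end{align*}
Moreover $J_{t(r)}[a(r,\cdot),b(r,\cdot)]=0$ for almost every $r$. Since $p=tq$, Lemma~\ref{l:circle} yields $\zeta=\lambda_1\cos\theta+\lambda_2\sin\theta$ and $\xi=\zeta'$. By \eqref{eq:transl},
\begin{align*}
v=i\lambda\uiso+\lambda_1\partial_x\uiso+\lambda_2\partial_y\uiso.
\end{align*}
As $\int_{\R^2}f_0^2(1+r^2)^{-1}dx=\infty$, the map $i\uiso$ is not in $\cH$. Hence $\lambda=0$ and $v\in K$.

Conversely, differentiating $-\Delta\uiso=(1-|\uiso|^2)\uiso$ shows that each $v\in K$ is $\cQ^0$-orthogonal to $\cD$. By density it is $\cQ^0$-orthogonal to itself.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Stability for $\delta\in(-1,0]$}

For $v\in\cH\setminus K$, Lemmas~\ref{l:split} and~\ref{l:iso} give
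\begin{align*}
\cQ^\delta[v]\ge(1+\delta)\,\cQ^0[v]>0.
\end{align*}
The elements of $K$ are curl-free, being derivatives of the curl-free field $\uiso$. The same two lemmas thus show that $\cQ^\delta$ vanishes on $K$.

\subsection{Instability for $\delta\in(0,1)$}

For $R>1$ let
\begin{align*}
\chi_R(r)=\chi(r/R)-\chi(2r),\qquad v_R=i\chi_Rf_0e^{i\theta}\in\cD.
\end{align*}
By scale invariance, $C_0=\int_{\R^2}|\nabla\chi_R|^2dx$ does not depend on $R$. Lemma~\ref{l:hardy}, with $c=i\chi_Rf_0$ and $a=b=0$, gives
\begin{align*}
\cQ^0[v_R]=\int_{\R^2}f_0^2|\nabla\chi_R|^2\,dx\le C_0.
\end{align*}
For $1<r<R$ we have $\chi_R=1$, so that $\nabla\times v_R=f_0'+f_0/r\ge f_0(1)/r$. By Lemma~\ref{l:split},
\begin{align*}
\cQ^\delta[v_R]\le(1+\delta)\,C_0-4\pi\delta f_0(1)^2\ln R,
\end{align*}
which is negative for large $R$. This completes the proof of Theorem~\ref{t:main}.\qed

\appendix

\section{The higher modes for $\delta$ near $-1$}\label{a:high}

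The argument for instability in \cite[\S4.2]{LZ} uses, up to a constant factor, the fields
\begin{align*}
v=\zeta(r)\,e^{i\theta}\Big(f_0'\cos n\theta-i\frac{f_0}r\sin n\theta\Big),\qquad\zeta\in C_c^\infty((0,\infty);\R),
\end{align*}
and perturbs from the endpoint $\delta=-1$, where the integral defining $\cQ^\delta$ still makes sense. At that endpoint the formula of \cite{LZ} reads
\begin{align}\label{eq:LZ}
\frac1\pi\cQ^{-1}[v]&=\int_0^\infty\Big[2f_0^2(\zeta')^2+(n-1)\alpha_n\zeta^2\Big]\,\frac{dr}r,\\
\alpha_n&=2n(f_0')^2+2f_0f_0''-\frac2rf_0f_0'.\nonumber
\end{align}
For each fixed $n$, it is true that $\alpha_n(r)<0$ for large $r$. The argument then picks an interval $[r_0,r_0+1]$ on which $\alpha_n\le-2\varepsilon$, fixes $\zeta$ supported there, and takes $n$ large so that the second term in \eqref{eq:LZ} dominates the first.

This last step needs $r_0$, $\varepsilon$ and $\zeta$ to be independent of $n$, and they are not: since $f_0'>0$, we have $\alpha_n\to+\infty$ uniformly on compact subsets of $(0,\infty)$ as $n\to\infty$. No other choice of $n$ and $\zeta$ makes \eqref{eq:LZ} negative. Indeed, $\alpha_n=2(n-1)(f_0')^2+2r(f_0f_0'/r)'$, and one integration by parts turns \eqref{eq:LZ} into
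\begin{align*}
\frac1\pi\cQ^{-1}[v]=2\int_0^\infty\big(f_0\zeta'-(n-1)f_0'\zeta\big)^2\,\frac{dr}r\ \ge\ 0.
\end{align*}
Since $\nabla\times v=-r^{-1}\big(f_0\zeta'-(n-1)f_0'\zeta\big)\sin n\theta$, this is exactly \eqref{eq:split} at $\delta=-1$. Formula \eqref{eq:LZ} is therefore consistent with Lemma~\ref{l:split}, and the error lies in the order in which the parameters are chosen.

\begin{thebibliography}{99}

\bibitem{BL}
{\sc Bousquet, P., and Lamy, X.}
On the minimality of the radial singularity in nematic liquid crystals.
arXiv:2609.36972 (2026).

\bibitem{CEQ}
{\sc Chen, X., Elliott, C.~M., and Qi, T.}
Shooting method for vortex solutions of a complex-valued Ginzburg-Landau equation.
{\em Proc. Roy. Soc. Edinburgh Sect. A 124} (1994), 1075--1088.

\bibitem{CVDK}
{\sc Clerc, M.~G., Vidal-Henriquez, E., Davila, J.~D., and Kowalczyk, M.}
Symmetry breaking of nematic umbilical defects through an amplitude equation.
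{\em Phys. Rev. E 90} (2014), 012507.

\bibitem{CP}
{\sc Colbert-Kelly, S., and Phillips, D.}
Analysis of a Ginzburg-Landau type energy model for smectic $C^*$ liquid crystals with defects.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30} (2013), 1009--1026.

\bibitem{CL}
{\sc Contreras, A., and Lamy, X.}
A symmetry breaking phenomenon for anisotropic harmonic maps from a 2D annulus into $\mathbb S^1$.
arXiv:2311.15758 (2023).

\bibitem{DFK}
{\sc del Pino, M., Felmer, P., and Kowalczyk, M.}
Minimality and nondegeneracy of degree-one Ginzburg-Landau vortex as a Hardy's type inequality.
{\em Int. Math. Res. Not.} (2004), no.~30, 1511--1527.

\bibitem{GPS}
{\sc Gravejat, P., Pacherie, E., and Smets, D.}
On the stability of the Ginzburg-Landau vortex.
{\em Proc. Lond. Math. Soc. 125} (2022), 1015--1065.

\bibitem{HH}
{\sc Herv\'e, R.-M., and Herv\'e, M.}
\'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg-Landau.
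{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11} (1994), 427--440.

\bibitem{LZ}
{\sc Lamy, X., and Z\'u\~niga, A.}
On the stability of radial solutions to an anisotropic Ginzburg-Landau equation.
{\em SIAM J. Math. Anal. 54} (2022), 723--736.
Section and statement numbers refer to arXiv:2106.16063.

\bibitem{LL}
{\sc Lieb, E.~H., and Loss, M.}
Symmetry of the Ginzburg-Landau minimizer in a disc.
{\em Math. Res. Lett. 1} (1994), 701--715.

\bibitem{M}
{\sc Mironescu, P.}
On the stability of radial solutions of the Ginzburg-Landau equation.
{\em J. Funct. Anal. 130} (1995), 334--344.

\bibitem{PR}
{\sc Pacard, F., and Rivi\`ere, T.}
{\em Linear and Nonlinear Aspects of Vortices: The Ginzburg-Landau Model}.
Birkh\"auser, Boston, 2000.

\end{thebibliography}

\end{document}
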